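\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Arithmetic degrees for automorphisms of $\af^3$]
{Arithmetic degrees for polynomial automorphisms of $\af^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


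\begin{abstract}
Kawaguchi and Silverman conjectured that the height along a Zariski dense orbit grows at the rate of the first dynamical degree. For polynomial automorphisms of $\af^3$, the known general results leave open the range $\lambda_1\le\lambda_2<\lambda_1^2$. We prove the conjecture for every polynomial automorphism of $\af^3$ outside an exceptional class, which is defined by invariant valuations at infinity. We also show that Vojta's conjecture for rational threefolds implies it with no exception.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial automorphism of $\af^3$ over a number field $K$, and let $h$ be the logarithmic Weil height. The dynamical degrees of $f$ and the arithmetic degree of a point $P\in\af^3(K)$ are
\[
 \lambda_1=\lim_{n\to\infty}(\deg f^{n})^{1/n},\qquad
 \lambda_2=\lim_{n\to\infty}(\deg f^{-n})^{1/n},
\]
\[
 \alpha_f(P)=\lim_{n\to\infty}\max\{1,h(f^n(P))\}^{1/n}.
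\]
The conjecture of Kawaguchi and Silverman \cite{Si,KS2} reads as follows for such maps.

\begin{conj}\label{ksc}
If the forward orbit of $P$ is Zariski dense, then $\alpha_f(P)=\lambda_1$.
\end{conj}

This is known for regular automorphisms \cite{KS1}. By work of Matsuzawa and Wang \cite{MW}, it holds more generally when $\lambda_1>\lambda_2$ or $\lambda_2=\lambda_1^2$. The strongest general result combines theorems of Bell \cite{Be} and Matsuzawa \cite[Theorem 2.2]{Ma}.

\begin{thm}\label{known}
A Zariski dense forward orbit of $f$ meets every proper closed subset in a finite set. Its arithmetic degree exists and equals $\lambda_1$ or $\lambda_2/\lambda_1$.
\end{thm}

The problem is therefore to exclude the value $\lambda_2/\lambda_1$ when $\lambda_1\le\lambda_2<\lambda_1^2$. We do this using valuations. Put $R=K[x,y,z]$ and $F=K(x,y,z)$. Unless we say otherwise, a \emph{valuation} is a real valuation of $F$ that is trivial on $K$. It is \emph{at infinity} if it is negative on some element of $R$. We set $(f_*w)(g)=w(g\circ f)$, and we define the \emph{log discrepancy} of $w$ by
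\begin{equation}\label{defA}
 A(w)=\sup\, w\!\left(\frac{g_1g_2g_3}{\Jac(g_1,g_2,g_3)}\right)\in\mathbb{R}\cup\{+\infty\},
\end{equation}
the supremum being over algebraically independent $g_1,g_2,g_3\in F$.

\begin{df}\label{exc}
The automorphism $f$ is \emph{exceptional} over $K$ if $\lambda_1\le\lambda_2<\lambda_1^2$ and there are an integer $k\ge1$ and finitely many valuations $w_i$ at infinity such that
\begin{enumerate}
\item $f^k_*w_i=(\lambda_2/\lambda_1)^k\,w_i$ for every $i$;
\item $\sum_i w_i(p)\le0$ for every nonzero $p\in R$;
\item $\sum_i A(w_i)>0$.
\end{enumerate}
\end{df}

Our main result, Theorem~\ref{main}, proves Conjecture~\ref{ksc} unconditionally for every $f$ that is not exceptional. Theorem~\ref{vojta} proves it for all polynomial automorphisms of $\af^3$, assuming Vojta's conjecture for rational threefolds. Theorem~\ref{example} applies the unconditional result to explicit families with $(\lambda_1,\lambda_2)=(d,de)$, for all integers $1\le e<d$. We do not obtain the conjecture unconditionally for exceptional maps. We expect that these exist, and that $(y,z,x+z^2-y^3)$ is one.

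The proof starts from an orbit with $\alpha_f(P)<\lambda_1$ and takes limits of the absolute values along it. The Subspace Theorem, applied in the manner of Corvaja--Zannier \cite{CZ} and Ru--Vojta \cite{RV}, forces the dominant limits to be periodic. Bend and break then bounds their log discrepancies from below. Eigenvaluations at infinity were introduced by Favre and Jonsson \cite{FJ}, and studied on $\af^3$ by Dang and Favre \cite{DF}. Formula \eqref{defA} is modelled on Temkin's K\"ahler seminorm \cite{Te}. The comparison of three pullbacks of the plane at infinity on a common resolution, used for Theorem~\ref{eigen}, goes back to Kawaguchi and Lee in the regular case (see \cite{Le}) and is due to Xie \cite{Xi} in general.

Throughout, $\sigma(g)=g\circ f$, $\omega=dx\wedge dy\wedge dz$, $d_j=\deg f^j$, and $H\subset\pp^3$ is the plane at infinity. Since $f$ has constant Jacobian,
\begin{equation}\label{invA}
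 A(f_*w)=A(w),\qquad A(cw)=cA(w)\quad(c>0).
\end{equation}

\section{Boundary Divisors and the Dominant Valuations of an Orbit}

A \emph{model} is a smooth projective variety with a birational morphism to $\pp^3$ that is an isomorphism over $\af^3$. A \emph{boundary divisor} is a $\qq$-divisor $D$ on a model, supported outside $\af^3$. We identify it with its pullbacks to higher models. For a valuation $w$, we write $w(D)$ for the value of a local equation of $D$ at the center of $w$. The space $H^0(mD)$ consists of polynomials $p$, and they satisfy $w(p)\ge-m\,w(D)$.

For $j\in\zz$, let $H_j$ be the pullback of $H$ by $f^j$, on a model where $f^j$ is a morphism to $\pp^3$. It is a nef and effective boundary divisor, and $w(H_j)=(f^j_*w)(H)$. We have
\begin{equation}\label{basic}
 H_i^2H_j=d_{j-i},\qquad H_{i+j}\le d_iH_j,\qquad
 w(\sigma^jp)\ge-(\deg p)\,w(H_j)\quad(p\in R).
\end{equation}
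We will use two standard inequalities.

\begin{thm}\label{ineq}
Let $M$ and $M'$ be nef divisors on a smooth projective threefold.
\begin{enumerate}
\item $\vol(M-M')\ge M^3-3M^2M'$.
\item Put $q(a,b)=a\cdot b\cdot M$. If $q(c,c)>0$ and $q(a,a)$, $q(b,b)$, $q(a,c)$, $q(b,c)$ are nonnegative, then $q(a,b)\,q(c,c)\le2\,q(a,c)\,q(b,c)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first is Siu's inequality \cite[Example 2.2.33]{La}. For the second, the Hodge index theorem shows that $-q$ is positive semidefinite on $c^\perp$. Apply the Cauchy--Schwarz inequality to the projections of $a$ and $b$ to $c^\perp$.
\end{proof}

\begin{lem}\label{separate}
Let $u_1,\dots,u_q$ be distinct valuations with $u_i(H)=1$. There are effective boundary divisors $D_i$ with $u_i(D_i)=1$ and $\sum_iD_i\le H$.
\end{lem}

\begin{proof}
An ideal cosupported at infinity becomes invertible on some model. Hence boundary divisors, viewed as functions on valuations, are closed under $\min$ and $\max$. For the same reason, if $0\ne p\in R$ and $n\ge1$, the function
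\[
 w\longmapsto\min\{w(p)+(\deg p)\,w(H),\ n\,w(H)\}
\]
is a boundary divisor. These functions separate the $u_i$. Taking rational combinations with $H$, we find for $i\ne l$ boundary divisors $D_{il}=-D_{li}$ with $u_i(D_{il})\ge1$. Put
\[
 D_i=\max\bigl\{0,\ \min\{H,\ \min\nolimits_{l\ne i}D_{il}\}\bigr\}.
\]
At any valuation, at most one of the $D_i$ is positive.
\end{proof}

From here until the end of Section~\ref{secmain}, \emph{we assume that $P\in\af^3(K)$ has a Zariski dense orbit and that $\alpha_f(P)\ne\lambda_1$}. By Theorem~\ref{known}, $\alpha_f(P)<\lambda_1$ and $1<\lambda_1\le\lambda_2<\lambda_1^2$. Put $P_n=f^n(P)$ and $h_n=h(P_n)$, so that $h_n\to\infty$ by Northcott's theorem. Fix rational numbers with
\[
 \alpha_f(P)<\beta_0<\beta_1<\lambda_1 .
\]

\begin{lem}\label{record}
There are infinitely many $n$ such that $h_m\le h_n$ for all $m\le n$ and $h_{n+j}\le\beta_0^jh_n$ for all $j\ge0$.
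\end{lem}

\begin{proof}
Infinitely many $n$ satisfy the first condition. If such an $n$ fails the second, and $j$ is minimal with $h_{n+j}>\beta_0^jh_n$, then $n+j$ satisfies the first condition again. If the lemma were false, we could repeat this indefinitely and obtain $\alpha_f(P)\ge\beta_0$.
\end{proof}

Let $S$ be a finite set of places, containing the archimedean ones, such that $P$, $f$ and $f^{-1}$ are $S$-integral. Normalize the absolute values $\|\cdot\|_v$ so that $h=\sum_v\log\max\{1,\|x\|_v,\|y\|_v,\|z\|_v\}$. For $g\in F^*$ and large $n$, the number $g(P_n)$ is defined and nonzero, and it has height $O(h_n)$. Since $F$ is countable, the limits
\[
 w_v(g)=-\lim\frac{\log\|g(P_n)\|_v}{h_n}\qquad(v\in S,\ g\in F^*)
\]
all exist along some sequence of the integers $n$ given by Lemma~\ref{record}. We fix such a sequence. Each $w_v$ is a valuation, possibly trivial. Put
\[
 \gamma_j=\sum_{v\in S}w_v(H_j)=\lim\frac{h_{n+j}}{h_n}.
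\]
Then $\gamma_0=1$, every $\gamma_j$ is positive by \eqref{basic}, and
\begin{equation}\label{gamma}
 \gamma_j\le\beta_0^j\quad\text{and}\quad\gamma_{-j}\le1\qquad(j\ge0).
\end{equation}
The product formula gives
\begin{equation}\label{product}
 \sum_{v\in S}w_v(p)\le0\qquad(0\ne p\in R).
\end{equation}

\begin{lem}\label{subspace}
Let $L$ and $D$ be effective boundary divisors. For $v\in S$ and $j\in\zz$,
\[
 (f^j_*w_v)(D)\,\vol(L-D)\le\vol(L)\sum_{v'\in S}(f^j_*w_{v'})(L).
\]
\end{lem}

\begin{proof}
Let $V\subset R$ be a subspace of finite dimension, and choose a basis $\mathcal B_{v'}$ of $V$ for each $v'\in S$. Evaluation at $P_n$ is an $S$-integral point of the dual space $V^*$, for a suitable basis, and it has height $O(h_n)$. By Theorem~\ref{known}, a given proper subspace contains this point for only finitely many $n$. So for every $\eps>0$, the Subspace Theorem \cite[Section 7.2]{BG} gives
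\[
 \prod_{v'\in S}\prod_{p\in\mathcal B_{v'}}\|p(P_n)\|_{v'}\ge\exp(-\eps h_n)
\]
for all large $n$. Applying this to $\sigma^jV$ and passing to the limit, we get
\[
 \sum_{v'\in S}\sum_{p\in\mathcal B_{v'}}(f^j_*w_{v'})(p)\le0 .
\]
Take $V=H^0(mL)$, and let $\mathcal B_v$ contain a basis of $V'=H^0(m(L-D))$. The left side is then at least
\[
 m\dim V'\cdot(f^j_*w_v)(D)-m\dim V\sum_{v'\in S}(f^j_*w_{v'})(L).
\]
Divide by $m^4$ and let $m\to\infty$.
\end{proof}

\begin{lem}\label{volume}
The nef divisors $L_N=H+\beta_1^{-N}H_N+N^{-1}H_{-N}$ satisfy $L_NH^2=o(L_N^3)$ as $N\to\infty$.
\end{lem}

\begin{proof}
Theorem~\ref{ineq}(2), with $M=a=H_N$, $b=H_{-N}$ and $c=H$, gives
\[
 H\cdot H_N\cdot H_{-N}\ge\frac{d_{-2N}\,d_N}{2d_{-N}}=(\lambda_1\lambda_2)^{N+o(N)}.
\]
So $L_N^3\ge(\lambda_1\lambda_2/\beta_1)^{N+o(N)}$, whereas $L_NH^2=\max\{\lambda_1/\beta_1,\lambda_2\}^{N+o(N)}$. Both $\lambda_1/\beta_1$ and $\lambda_2$ exceed $1$.
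\end{proof}

We say that a valuation $w$ at infinity is \emph{periodic} if $f^k_*w$ is proportional to $w$ for some $k\ge1$.

\begin{lem}\label{wander}
If $w_v$ is not a periodic valuation at infinity, then $w_v(H_j)=o(\gamma_j)$ as $j\to+\infty$.
\end{lem}

\begin{proof}
Suppose that $w_v(H_j)\ge4\gamma_j/\tau$ for infinitely many $j$, where $\tau$ is a positive integer. Then $w_v$ is at infinity. Choose $q>9\tau$ such indices $j_1,\dots,j_q$. The valuations $u_i=f^{j_i}_*w_v/w_v(H_{j_i})$ are distinct, so Lemma~\ref{separate} provides divisors $D_i$. By \eqref{gamma}, for large $N$ and each $j=j_i$,
\[
 \sum_{v'\in S}(f^{j}_*w_{v'})(L_N)=\gamma_j+\beta_1^{-N}\gamma_{j+N}+N^{-1}\gamma_{j-N}\le2\gamma_j .
\]
Hence Lemma~\ref{subspace} gives $\vol(L_N-\tau D_i)\le\frac12L_N^3$.

On the other hand, write $\tau D_i=B-B'$ with $B$ and $B'$ nef and independent of $N$. Since $H$ is big, $L_NBB'=O(L_NH^2)$. Siu's inequality for $L_N+B'$ and $B$ gives
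\[
 \vol(L_N-\tau D_i)\ge L_N^3-3\tau L_N^2D_i-O(L_NH^2).
\]
By Lemma~\ref{volume}, it follows that $9\tau L_N^2D_i\ge L_N^3$ for large $N$. Summing over $i$, we obtain $qL_N^3\le9\tau L_N^2H\le9\tau L_N^3$, a contradiction.
\end{proof}

\begin{thm}\label{eigen}
There are $k\ge1$ and a nonempty set $I\subset S$ such that, with $c=(\lambda_2/\lambda_1)^k$,
\begin{enumerate}
\item $w_v$ is at infinity and $f^k_*w_v=c\,w_v$ for $v\in I$;
\item $\sum_{v\in I}w_v(p)\le0$ for every nonzero $p\in R$;
\item $w_v(H_{kj})=o(c^j)$ as $j\to+\infty$, for $v\in S\smallsetminus I$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{wander}, at least one $w_v$ is periodic. Choose $k$ with $f^k_*w_v=c_vw_v$ for all periodic $w_v$. Let $c$ be the largest of the $c_v$, and let $I$ be the set where it is attained. Then (1) holds, and \eqref{gamma} gives $1\le c\le\beta_0^k$. Lemma~\ref{wander} shows that $\gamma_{kj}=O(c^j)$, and (3) follows. To get (2), apply \eqref{product} to $\sigma^{kj}p$, divide by $c^j$, and use (3) and \eqref{basic}.

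It remains to compute $c$. Replacing $f$ by $f^k$, we may assume $k=1$. Put $M=H_{2N}+d_{-N}H$. By \eqref{basic}, $H_{2N}H_NH\le d_Nd_{-N}$, and therefore
\[
 M^3\ge3d_{-N}^2d_{2N},\qquad M^2H_N\le4d_{-N}^2d_N .
\]
Thus $M-bH_N$ is big for every rational $b$ with $0<b<d_{2N}/4d_N$. By (2), $\sum_{v\in I}w_v(D)\ge0$ for every big boundary divisor $D$. So
\[
 c^{2N}+d_{-N}\ge\frac{d_{2N}}{4d_N}\,c^N,
\]
and $\max\{c^2,\lambda_2\}\ge\lambda_1c$. As $c<\lambda_1$, we get $c\le\lambda_2/\lambda_1$. The same argument for $f^{-1}$, where the eigenvalue is $1/c<\lambda_2$, gives $1/c\le\lambda_1/\lambda_2$.
\end{proof}

\begin{df}
We refer to the $w_v$ with $v\in I$ as the \emph{dominant valuations} of the orbit.
\end{df}

\section{Proof of the Conjecture for Non-exceptional Automorphisms}
\label{secmain}

\begin{thm}\label{main}
Let $f$ be a polynomial automorphism of $\af^3$ over a number field $K$, and let $P\in\af^3(K)$ have a Zariski dense forward orbit. If $\alpha_f(P)\ne\lambda_1$, then the dominant valuations satisfy
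\[
 \sum_{v\in I}A(w_v)>0 .
\]
In particular, if $f$ is not exceptional over $K$, then $\alpha_f(P)=\lambda_1$.
\end{thm}

We replace $f$ by $f^k$, so that $f_*w_v=c\,w_v$ for $v\in I$, with $1\le c<\lambda_1$. Fix a rational number $\beta$ with $c<\beta<\lambda_1$, and an embedding $\qb\subset\cc$.

\begin{df}
A point of $\af^3(\cc)$ is \emph{generic} if its coordinates are algebraically independent. An irreducible curve or surface $Y\subset\af^3_\cc$ is \emph{slow} if it contains a generic point and its strict transforms satisfy
\[
 H_j\cdot H^{\dim Y-1}\cdot Y=O(\beta^j)\qquad(j\to+\infty).
\]
\end{df}

By \eqref{basic}, slowness is preserved by $f$ and $f^{-1}$. It is also preserved by $\operatorname{Aut}(\cc/\qb)$, which acts transitively on generic points.

\begin{lem}\label{noslow}
There are no slow surfaces and no slow curves.
\end{lem}

\begin{proof}
Suppose first that exactly one slow variety $Y_\xi$ of some given dimension passes through each generic point $\xi$. Then $Y_\xi$ is defined over $\qb(\xi)$. So $\xi\mapsto[Y_\xi]$ is a rational map $\pi$ to a Chow variety, with generic fiber $Y_\xi$, and $f$ induces a birational self-map $g$ of its image. By the product formula of \cite{DN}, $\lambda_1$ is the maximum of $\lambda_1(g)$ and the first dynamical degree of $f$ along the fibers. The latter is at most $\beta$. Hence $\lambda_1(g)=\lambda_1>1$, which is impossible if the image is a curve. If the image is a surface, a tail of the sequence $\pi(P_n)$ is a $g$-orbit that meets every proper closed subset finitely often. For a birational surface map with $\lambda_1(g)>1$, such an orbit has arithmetic degree $\lambda_1(g)$, by the main theorem of \cite{MW}. Since the height of $\pi(P_n)$ is $O(h_n)$, this contradicts $\alpha_f(P)<\lambda_1$.

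Consequently, if there is a slow surface, there are two distinct ones, $Y$ and $Y'$, through a common generic point. They meet along a curve of $\af^3$, so $YY'H\ge1$ on every model. Also $Y^2H\ge0$, because $Y$ is numerically equivalent to a conjugate different from itself, and likewise for $Y'$. Theorem~\ref{ineq}(2) with $M=b=H$, $a=H_j$ and $c=Y+Y'$ now gives $d_j=O(\beta^j)$. This is false, so there is no slow surface.

Similarly, if there is a slow curve $C$, then at least two slow curves pass through every generic point. Take $\xi\in C$ generic over a countable field of definition of $C$, and a slow curve $C'\ne C$ through $\xi$. Spread out the pair $(\xi,C')$, and restrict the family to a curve in the base that dominates $C$. Degrees can only drop under specialization. We thus obtain a smooth projective fibered surface $Z$, with general fiber $\Phi$ and a section $\Sigma$, and a generically finite rational map $\varphi$ from $Z$ onto a surface $Y\supset C$. It maps $\Sigma$ onto $C$, and $\Phi$ birationally onto a slow curve.

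The places of $C$ at infinity restrict to divisorial valuations of $\qb(x,y,z)$. Choose a model $X$ over $\qb$ on which their centers are divisors. The closure of $C$ in $X$ then avoids the indeterminacy locus of every $f^j:X\dashrightarrow\pp^3$, since this locus lies at infinity, is defined over $\qb$, and has codimension at least two. Blow up $Z$ so that $\varphi:Z\to X$ is a morphism. The moving part $N_j$ of the linear system defining $f^j\circ\varphi$ is nef, and it has no base points on $\Sigma$ or on a very general $\Phi$. So $N_j\Sigma$ and $N_j\Phi$ are $O(\beta^j)$. Since $\Sigma+n\Phi$ is big for large $n$, we get
\[
 H_j\cdot H\cdot Y\le N_j\cdot\varphi^*H=O(\beta^j).
\]
Thus $Y$ is a slow surface, a contradiction.
\end{proof}

On a model $X$ we take $K_X=\dv\omega$. Put $M_N=\sum_{j=0}^N\beta^{-j}H_j$.

\begin{prop}\label{adjoint}
For every rational $\eps>0$, there are integers $N,m\ge1$, a model $X$ on which $M_N$ is defined, and a nonzero $G\in R$ such that
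\begin{equation}\label{eff}
 \dv G+m(K_X+\eps M_N)\ge0 .
\end{equation}
\end{prop}

\begin{proof}
As $M_N$ is big and $\eps$ is arbitrary, it suffices to find $N$ and $X$ for which $K_X+\eps M_N$ is pseudoeffective. Suppose there are none. By \cite{BDPP}, for each $N$ the model $X$ is covered by curves $C$ with $(K_X+\eps M_N)C<0$. By the Miyaoka--Mori theorem \cite[Theorem II.5.8]{Ko}, through each point of $C$ there is a rational curve $C'$ with
\[
 M_NC'\le6\,\frac{M_NC}{-K_XC}<\frac6\eps .
\]
Fix a generic point $\xi$, and consider the Chow variety of integral curves in $\pp^3$ through $\xi$ of degree at most $6/\eps$. The conditions $\deg f^j(C')\le6\beta^j/\eps$ for $0\le j\le N$ define a decreasing sequence of nonempty closed subsets. This sequence stabilizes, so there is a slow curve. This contradicts Lemma~\ref{noslow}.
\end{proof}

Evaluating \eqref{eff} at the dominant valuations gives only $\sum_{I} A(w_v)\ge0$. For strict inequality, we need to lower the log discrepancy by a fixed amount while keeping the value of $M_N$ bounded. This is the purpose of the next five lemmas.

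Let $w$ be a valuation at infinity with $A=A(w)<\infty$. Let $\Gamma$ be its value group and $\kappa$ its residue field, and put $|g|=e^{-w(g)}$. A \emph{basic system} is a tuple $t_1,\dots,t_r\in F^*$ such that, for some $n$, the values of $t_1,\dots,t_n$ form a basis of $\Gamma\otimes\qq$, and $t_{n+1},\dots,t_r$ are units whose residues form a transcendence basis of $\kappa/K$. We have $1\le r\le3$, and $w$ is an Abhyankar valuation exactly when $r=3$.

For a $K$-derivation $\partial$ of $F$, put
\[
 \|\partial\|=\sup_{g\ne0}|\partial g|/|g| .
\]
We call $\partial$ \emph{inert} if $|\partial g|<\|\partial\|\,|g|$ for all $g\ne0$. For an algebraically independent triple $g$, let $a(g)=w(g_1g_2g_3/\Jac g)$. Its \emph{dual derivations} $\delta_i$ are defined by $\delta_ig_i=g_i$ and $\delta_ig_l=0$ for $l\ne i$.

\begin{lem}\label{frames}
Let $\eps>0$, and let $t_1,\dots,t_r$ be a basic system.
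\begin{enumerate}
\item If $a(g)\ge A-\eps$, the dual derivations of $g$ have norm at most $e^\eps$. In particular, every derivation has finite norm.
\item There are derivations $\delta_1,\dots,\delta_r$ of norm at most $e^\eps$ with $\delta_it_i=t_i$ and $\delta_it_l=0$ for $l\ne i$. If $r=3$, they have norm $1$ and $A=a(t)$.
\item A nonzero derivation that kills $t_1,\dots,t_r$ is inert.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\delta_1g'\ne0$, then $w(\delta_1g'/g')=a(g)-a(g',g_2,g_3)\ge-\eps$.

(2) Take $g$ as in (1). By resolution of singularities, $w$ dominates a local ring $\oo$ of a smooth variety with function field $F$ such that $t_{n+1},\dots,t_r$ are units of $\oo$, and all $g_i$ and $t_i$ are units times Laurent monomials in a regular system of parameters. These parameters, together with $t_{n+1},\dots,t_r$, form \'etale coordinates $\tau=(\tau_1,\tau_2,\tau_3)$. Their dual derivations $\delta'_l$ satisfy $\delta'_lg_i/g_i\in\oo$. So $a(\tau)\ge a(g)$, and $\|\delta'_l\|\le e^\eps$ by (1).

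The matrix $(\delta'_lt_i/t_i)$ also has entries in $\oo$, and its reduction is block triangular. One diagonal block is the matrix of exponents of $t_1,\dots,t_n$, which has rank $n$. The other is the identity. The reduction therefore has rank $r$, and the $\delta_i$ can be taken to be $\oo$-linear combinations of the $\delta'_l$. If $r=3$, the $\delta_i$ do not depend on $\eps$, so they have norm $1$. Then $|\det(\delta_ig_l/g_l)|\le1$, that is, $a(g)\le a(t)$, for every triple $g$.

(3) Put $F_0=K(t_1,\dots,t_r)$. Given $g\in F^*$, there are $m\ge1$ and $g_0\in F_0^*$ such that $u=g^m/g_0$ is a unit. Its residue is algebraic over the residue field of $F_0$. Lift its minimal polynomial to a polynomial $p$ over the valuation ring of $F_0$. Then $|p(u)|<1=|p'(u)|$, and
\[
 |\partial g/g|=|\partial u|=|\partial(p(u))|\le\|\partial\|\,|p(u)|<\|\partial\| .\qedhere
\]
\end{proof}

Let $\partial_1,\dots,\partial_l$ be nonzero derivations, and put $\rho_i=\|\partial_i\|^{-1}$. Derivations act on $F[[T_1,\dots,T_l]]$ through the coefficients, and
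\[
 E=\exp(T_1\partial_1)\circ\dots\circ\exp(T_l\partial_l)
\]
is an automorphism of this ring. For $s>0$, let $\mathcal T_s$ be the subring of series $\sum b_aT^a$ with $|b_a|\rho^ae^{s|a|}\to0$. It carries the multiplicative norm $|\cdot|_s=\max_a|b_a|\rho^ae^{s|a|}$. Put $F_s=\{g\in F:Eg\in\mathcal T_s\}$. If $R\subset F_s$, then $|g|_s=|Eg|_s$ extends from $F_s$ to an absolute value $e^{-w_s}$ on $F$.

\begin{lem}\label{flow}
If $R\subset F_s$, then $w_s\le w$ on $F_s$, and $A(w_s)\le A-s$.
\end{lem}

\begin{proof}
The first assertion holds because $Eg$ has constant term $g$. For the second, let $\delta_i$ be the dual derivations of a triple with $a(g)\ge A-\eps$. Write $\partial_1=\sum b_i\delta_i$, with $|b_1|$ maximal. Since $\|\partial_1\|\le e^\eps|b_1|$ and $|\omega(\delta_1,\delta_2,\delta_3)|\ge e^{-A}$, we have
\[
 |\omega(\partial_1,\delta_2,\delta_3)|\ge e^{-A-\eps}\|\partial_1\| .
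\]
The derivations $D_1=\partial/\partial T_1$, $D_2=\delta_2$ and $D_3=\delta_3$ of $\mathcal T_s$ have norms at most $e^{-s}\|\partial_1\|$, $e^\eps$ and $e^\eps$. The same bounds hold on its fraction field. For any triple $g'$, the chain rule gives
\[
 \det(D_iEg'_j)=\det(D_iEx,\,D_iEy,\,D_iEz)\cdot E(\Jac g').
\]
The determinant on the right has constant term $\omega(\partial_1,\delta_2,\delta_3)$. Hence
\[
 \bigl|\Jac g'/(g'_1g'_2g'_3)\bigr|_s\le e^{A-s+3\eps}.
\]
Let $\eps\to0$.
\end{proof}

Assume now that $f_*w=cw$ with $c\ge1$. We say that a valuation $u$ is a \emph{good perturbation} of $w$ if
\[
 u\le w\ \text{on } R,\qquad A(u)<A(w),\qquad u(H_j)=O(c^j)\quad(j\to+\infty).
\]
By \eqref{basic}, it is enough to check the last condition for an iterate of $f$.

\begin{lem}\label{nonabh}
If $r<3$, then $w$ has a good perturbation.
\end{lem}

\begin{proof}
Write $\delta\equiv\delta'$ if $\|\delta-\delta'\|<\|\delta\|$, and put $\delta^\sigma=\sigma^{-1}\delta\sigma$. Since $|\sigma g|=|g|^c$, we have $\|\delta^\sigma\|=\|\delta\|^{1/c}$, and $\delta^\sigma$ is inert if $\delta$ is.

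Given a basic system $t$, the derivations that kill $t$ form an $F$-vector space $\Theta$ of dimension $3-r$. Every inert $\delta$ is congruent to an element of $\Theta$. Indeed, $\delta\equiv\delta-\sum_i(\delta t_i/t_i)\delta_i$ for the $\delta_i$ of Lemma~\ref{frames}(2), once $\eps$ is small.

\smallskip\noindent\emph{Step 1.} We find inert derivations $\partial_1,\dots,\partial_l$, with $l=1$ or $2$, such that:
\begin{enumerate}
\item[(a)] each $g\in F$ lies in $F_s$ and has $|g|_s=|g|$ for all small $s$;
\item[(b)] $E\delta E^{-1}$ is a polynomial in $T$ for all $\delta$ in some $F$-basis of derivations;
\item[(c)] $\partial_i^\sigma\equiv\sum_jb_{ij}\partial_j$, where $|b_{ij}|\,\|\partial_j\|\le\|\partial_i^\sigma\|$;
\item[(d)] if $l=2$, then $\|[\partial_1,\partial_2]\|<\|\partial_1\|\,\|\partial_2\|$.
\end{enumerate}
For (a), it suffices that $\bigcup_sF_s$ contain a ring with fraction field $F$. Indeed, if $0\ne g\in F_{s_0}$, inertness shows that the constant term of $Eg$ strictly dominates the others for small $s$. Then $Eg$ is a unit of $\mathcal T_s$ of norm $|g|$.

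Suppose $r=2$. Take $\oo$ and $\tau$ from the proof of Lemma~\ref{frames}(2). Two of the coordinates, say $\tau_1$ and $\tau_2$, form a basic system. So $\partial_1=\partial/\partial\tau_3$ is inert, and $1=|\partial_1\tau_3|<\|\partial_1\|$. Since $\partial_1$ preserves $\oo$, it follows that $\oo\subset F_s$ for small $s$. This gives (a). The basis $\partial/\partial\tau_i$ gives (b), and (c) holds because $\Theta=F\partial_1$.

Suppose $r=1$. We may assume that $w(x)<0$, so that $x$ is a basic system. Then $\partial_1=\partial/\partial y$ and $\partial_2=\partial_1^\sigma$ are inert. They are locally nilpotent on $R$, and $\ad\partial_1$ and $\ad\partial_2$ are locally nilpotent on the derivations of $R$. This gives (a) and (b) for either value of $l$. If $\partial_2$ is congruent to a multiple of $\partial_1$, take $l=1$. Otherwise take $l=2$. In that case
\[
 \|b_1\partial_1+b_2\partial_2\|=\max\{\|b_1\partial_1\|,\|b_2\partial_2\|\}\qquad(b_1,b_2\in F).
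\]
Since $\dim\Theta=2$, every inert derivation is congruent to such a combination, which proves (c).

If (d) fails, then $\delta=[\partial_1,\partial_2]$ is inert, so $\delta\equiv b_1\partial_1+b_2\partial_2$. By symmetry, we may assume $|b_2|=\|\partial_1\|$. Because $\partial_1$ is inert, $[\partial_1,\delta]\equiv b_2\delta$. By induction, $(\ad\partial_1)^m\delta\equiv b_2^m\delta\ne0$ for all $m$. This contradicts local nilpotence.

\smallskip\noindent\emph{Step 2.} We show that, for small $s$, each $\partial_i^\sigma$ preserves $F_s$ and
\begin{equation}\label{contract}
 |\partial_i^\sigma g|_s\le e^{-s}\|\partial_i^\sigma\|\,|g|_s\qquad(g\in F_s).
\end{equation}
For any derivation $\delta$, write $E\delta E^{-1}=\sum_aT^a\delta_a$. The $\delta_a$ are rational multiples of iterated commutators, so $\|\delta_a\|\rho^a\le\|\delta\|$. By (a) and (b), $\|\delta_a\|\rho^ae^{s_0|a|}\to0$ for some $s_0>0$. Hence $\delta$ preserves $F_s$ for small $s$, with operator norm at most $\|\delta\|+o(1)$ as $s\to0$.

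Next, $E\partial_lg=\partial(Eg)/\partial T_l$, so $\partial_l$ has norm at most $e^{-s}\|\partial_l\|$ on $F_s$. If $l=2$, then
\[
 E\partial_1g=\frac{\partial(Eg)}{\partial T_1}+\sum_{a_2\ge1}T^a(\partial_1)_aEg .
\]
The sum is finite, and $\|(\partial_1)_a\|\rho^a<\|\partial_1\|$ by (d). So $\partial_1$ has norm at most $e^{-s}\|\partial_1\|$ on $F_s$ for small $s$. Now \eqref{contract} follows from (c), by applying (a) to the $b_{ij}$ and the preceding paragraph to $\partial_i^\sigma-\sum_jb_{ij}\partial_j$.

\smallskip\noindent\emph{Step 3.} Fix a small $s$, and let $p\in R$. By \eqref{contract} and Lemma~\ref{flow}, for every multi-index $a$,
\[
 |\partial^a\sigma p|\,\rho^a
 =\Bigl(|(\partial^\sigma)^ap|\prod_i\|\partial_i^\sigma\|^{-a_i}\Bigr)^{c}
 \le e^{-cs|a|}\,|p|_s^c .
\]
As $c\ge1$, this gives $|\sigma p|_s\le|p|_s^c$. So $w_s(H_j)\le c^jw_s(H)$ for $j\ge0$, and $w_s$ is a good perturbation by Lemma~\ref{flow}.
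\end{proof}

For $r=3$ we use local uniformization.

\begin{lem}\label{chart}
Let $\nu$ be an Abhyankar valuation of $F/K$, of any rank, whose valuation ring is invariant under $\sigma$. Then $\nu$ dominates local rings $\oo\subset\oo'$ of smooth varieties with function field $F$, with regular systems of parameters $t$ and $t'$, such that:
\begin{enumerate}
\item $\nu(t)$ is a basis of the value group, the $t'_i$ are Laurent monomials in $t$, and $R\subset\oo[t^{-1}]$;
\item $\sigma\oo\subset\oo'$, and each $\sigma t_i$ is a unit of $\oo'$ times a Laurent monomial in $t$;
\item $\oo'$ is the localization of $\oo[t']$ at the maximal ideal $(t')$.
\end{enumerate}
\end{lem}

\begin{proof}
The value group is finitely generated. By \cite[Theorem 1.1]{KK}, there is a smooth local ring $\oo$ dominated by $\nu$, of dimension equal to the rational rank, in which any given finite subset of $F^*$ consists of units times Laurent monomials. Apply this to $x,y,z$ and to elements whose values generate the value group.

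Write $\oo$ as a localization of $K[b_1,\dots,b_q]$, and write each $\sigma b_i$ and $\sigma t_i$ as a quotient of elements of $\oo$. Every nonzero element of $\oo$ is a finite sum of distinct monomials with unit coefficients, and just one of these monomials has least value. By Perron's lemma, finitely many positive elements of an ordered group $\zz^n$ lie in the monoid generated by a basis of positive elements. So there is a basis $t'$ of the group of Laurent monomials, with $\nu(t'_i)>0$, such that any prescribed finite set of monomials of positive value consists of products of the $t'_i$.

Prescribe the $t_i$, the ratios of the monomials in each of the above sums to the least one, and those leading monomials of the $\sigma b_i$ that have positive value. Define $\oo'$ by (3). Then each $\sigma t_i$ is a unit times a Laurent monomial, and $\sigma b_i\in\oo'$. Since $\sigma$ preserves the units of $\nu$, we get $\sigma\oo\subset\oo'$.
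\end{proof}

\begin{lem}\label{abh}
If $r=3$ and $c>1$, then $w$ has a good perturbation.
\end{lem}

\begin{proof}
By \eqref{invA}, $A=0$. The group $\Gamma$ and the field $\kappa$ are finitely generated. Since $c\Gamma=\Gamma$, the rank of $\Gamma$ is at least two.

Form $w_s$ from the single derivation $\partial/\partial x$. Since $Ep$ is a polynomial for $p\in R$, each $g\in F^*$ satisfies $w_s(g)=w(g)+s\,\theta(g)$ for small $s$, with $\theta(g)\in\zz$. The pair $\nu=(w,\theta)$ is a valuation for the lexicographic order, so $\theta$ induces a valuation of $\kappa/K$. By Lemma~\ref{flow}, it remains to prove that $w_s(H_j)=O(c^j)$ for small $s$.

Let $t$ be a basic system, and put $\psi=t_1t_2t_3/\Jac t$. Lemma~\ref{frames}(2) gives $w(\psi)=0$. So for small $s$,
\[
 s\,\theta(\psi)=w_s(\psi)\le A(w_s)\le-s .
\]
Thus $\theta$ is nontrivial on $\kappa$. It follows that $\Gamma\cong\zz^2$, that $\kappa$ is the function field of a curve, and that $\theta$ defines a place $\mathfrak p$ of $\kappa$.

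Choose $t$ so that $w(t_1),w(t_2)$ is a basis of $\Gamma$, and consider the differential $\eta=\bar\psi\,d\bar t_3/\bar t_3$ of $\kappa$. It is independent of $t$ up to sign. Indeed, the dual derivations $\delta_i$ of $t$ have norm $1$, and $\delta_1$ and $\delta_2$ induce zero on $\kappa$. So for another choice $\tilde t$, the reduction of $(\delta_i\tilde t_l/\tilde t_l)$ is block triangular, and its determinant is $\pm\,d\log\bar{\tilde t}_3/d\log\bar t_3$. Taking $\tilde t=\sigma t$ shows that $\sigma$ multiplies $\eta$ by a constant. Taking $\bar t_3$ to be a uniformizer at $\mathfrak p$ shows that $\eta$ has a pole at $\mathfrak p$. After replacing $f$ by an iterate, we may therefore assume that $\sigma$ fixes $\mathfrak p$.

Now $\sigma$ preserves the valuation ring of $\nu$ and acts on its value group $\Lambda\cong\zz^3$. It is the identity on the kernel of $\Lambda\to\Gamma$, and its eigenvalues on $\Gamma$ are $c$ and $\pm1/c$. So $\sigma^j$ has norm $O(c^j)$ on $\Lambda$. View $w$ and $\theta$ as linear forms on $\Lambda$, and put
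\[
 \ell_j=(w+s\theta)\circ\sigma^j=c^jw+s\,\theta\circ\sigma^j .
\]
Take $\oo$, $\oo'$ and new parameters $t$, $t'$ from Lemma~\ref{chart}. For small $s$, we have $\ell_j(\nu(t'_i))>0$ for all $i$ and all $j\ge0$. If $w(t'_i)>0$, this follows from the bound on $\sigma^j$. If $w(t'_i)=0$, it holds because $\sigma$ fixes $\nu(t'_i)$.

The center of $\nu$ corresponding to $\oo'$ is a closed point, so dominating $\oo'$ amounts to finitely many inequalities. Hence $w_s$ dominates $\oo'$ for small $s$, and it is given by $\ell_0$ on monomials. Suppose that $f^j_*w_s$ dominates $\oo'$ and is given by $\ell_j$ on monomials. By Lemma~\ref{chart}(2), $f^{j+1}_*w_s$ dominates $\oo$ and is given by $\ell_{j+1}$ on monomials. It is positive on the $t'_i$, so it dominates $\oo'$. By induction this holds for all $j\ge0$. Since $R\subset\oo[t^{-1}]$ and $\ell_j=O(c^j)$, we conclude that $w_s(H_j)=O(c^j)$.
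\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We may assume that $A(w_v)<\infty$ for all $v\in I$. Fix one $w=w_v$. We claim that there are constants $\eta>0$ and $C$ such that
\begin{equation}\label{gap}
 \frac{w(G)}m+A(w)+C\eps\ge\eta
\end{equation}
for all $\eps$, $N$, $m$, $X$ and $G$ satisfying \eqref{eff}.

Suppose first that $w$ has a good perturbation $u$. Since $c<\beta$, the numbers $u(M_N)$ have an upper bound $C$. If $g$ is a system of \'etale coordinates on $X$ at the center of $u$, then $u(K_X)=u(1/\Jac g)\le A(u)$. Evaluating \eqref{eff} at $u$ gives
\[
 0\le\frac{u(G)}m+u(K_X)+\eps\,u(M_N)\le\frac{w(G)}m+A(u)+C\eps .
\]
This is \eqref{gap} with $\eta=A(w)-A(u)$.

By Lemmas~\ref{nonabh} and~\ref{abh}, the only remaining case is $r=3$ and $c=1$. Apply Lemma~\ref{chart} to $\nu=w$. As $\sigma$ acts trivially on $\Gamma$, it multiplies each Laurent monomial by a unit of $\oo'$. Hence $\sigma\oo'\subset\oo'$. Choose a monomial $\mu\in\oo'$ with $\mu x,\mu y,\mu z\in\oo'$. Then $\mu\,\sigma^jx$, $\mu\,\sigma^jy$ and $\mu\,\sigma^jz$ lie in $\oo'$ for all $j\ge0$. So every prime divisor $D$ of $\operatorname{Spec}\oo'$ satisfies
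\[
 \ord_D(M_N)\le C_0\ord_D(\mu),
\]
where $C_0\ge\sum_{j\ge0}\beta^{-j}$ is a fixed integer. Let $g_1,g_2,g_3\in\oo'$ be \'etale coordinates with $w(g_1)>0$. Since $X$ is smooth, $\ord_D(K_X)\le\ord_D(\omega)=\ord_D(1/\Jac g)$. We may assume that $m\eps$ is an integer. Then \eqref{eff} and the normality of $\oo'$ give
\[
 G\cdot(\Jac g)^{-m}\mu^{m\eps C_0}\in\oo' .
\]
Apply $w$, and use $w(1/\Jac g)\le A(w)-w(g_1)$. This yields \eqref{gap} with $\eta=w(g_1)$ and $C=C_0w(\mu)$.

Finally, add the inequalities \eqref{gap} for $v\in I$. Theorem~\ref{eigen}(2) gives $\sum_Iw_v(G)\le0$. Letting $\eps\to0$, we obtain $\sum_IA(w_v)\ge\sum_I\eta_v>0$. Together with Theorem~\ref{eigen}, this shows that $f$ is exceptional.
\end{proof}

\section{Vojta's Conjecture and the Remaining Automorphisms}

Vojta's conjecture \cite[Conjecture 3.4.3]{Vo} is the following statement. Let $Y$ be a smooth projective variety over $K$, let $D$ be a simple normal crossings divisor and $B$ a big divisor on $Y$, and let $S$ be a finite set of places. Then for every $\eps>0$,
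\begin{equation}\label{vc}
 \sum_{v\in S}\lambda_{D,v}(Q)+h_{K_Y}(Q)\le\eps\,h_B(Q)+O(1)
\end{equation}
for all $Q\in Y(K)$ outside a proper closed subset. Here $\lambda_{D,v}$ is a local height. We show that this is incompatible with the inequality of Theorem~\ref{main}.

\begin{thm}\label{vojta}
Assume Vojta's conjecture for rational threefolds. Then Conjecture~$\ref{ksc}$ holds for every polynomial automorphism of $\af^3$.
\end{thm}

\begin{proof}
Suppose that a dense orbit has $\alpha_f(P)\ne\lambda_1$, and use the notation of Section~2. For each $v\in S$, choose an algebraically independent triple $g^v$, and put $\psi_v=g^v_1g^v_2g^v_3/\Jac g^v$. Take a birational morphism $Y\to\pp^3$, with $Y$ smooth and projective, such that a simple normal crossings divisor $D$ contains the zeros and poles of all $g_i^v$. Put $K_Y=\dv\omega$. The form
\[
 \omega/\psi_v=d\log g_1^v\wedge d\log g_2^v\wedge d\log g_3^v
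\]
has at most simple poles, all along $D$. Hence $\dv\psi_v\le K_Y+D$.

Moreover, $K_Y+4H$ is effective and the $P_n$ are $S$-integral. So for large $n$, the places outside $S$ contribute at least $-O(1)$ to $h_{K_Y}(P_n)$. By \eqref{vc} and Theorem~\ref{known},
\[
 -\sum_{v\in S}\log\|\psi_v(P_n)\|_v\le\eps h_n+O(1)
\]
for large $n$. Thus $\sum_Sw_v(\psi_v)\le0$. Since the triples were arbitrary, $\sum_SA(w_v)\le0$.

The triple $(x,y,z)$ shows that $A(w)\ge-3w(H)$ for every valuation $w$. Using \eqref{invA} and Theorem~\ref{eigen}, we get
\[
 c^j\sum_{v\in I}A(w_v)=\sum_{v\in I}A(f^{kj}_*w_v)
 \le-\sum_{v\in S\smallsetminus I}A(f^{kj}_*w_v)
 \le3\sum_{v\in S\smallsetminus I}w_v(H_{kj})=o(c^j).
\]
So $\sum_IA(w_v)\le0$, which contradicts Theorem~\ref{main}.
\end{proof}

\section{A Family of Examples}

Fix integers $1\le e<d$, distinct nonzero algebraic numbers $a_1,\dots,a_d$, and nonzero algebraic numbers $a$ and $b$. Consider the shift-like automorphism
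\begin{equation}\label{shift}
 f(x,y,z)=\bigl(y,\ z,\ bx+Q(y,z)\bigr),\qquad
 Q=a\prod_{i=1}^d(z-a_iy^e)+\sum_{l+em<de}q_{lm}y^lz^m,
\end{equation}
where the $q_{lm}\in\qb$ are arbitrary. The case $(d,e)=(2,1)$ includes the general member of the family of quadratic volume-preserving maps of Lomel\'{\i} and Meiss \cite{LM}.

The functions $z_n=\sigma^nx$ satisfy $(z_0,z_1,z_2)=(x,y,z)$ and
\begin{equation}\label{rec}
 Q(z_n,z_{n+1})=z_{n+2}-bz_{n-1}.
\end{equation}
By induction, $\deg z_{n+2}=ed^n$ and $\deg z_{-n}=(de)^n$ for $n\ge1$. So $\lambda_1=d$ and $\lambda_2=de$, and Theorem~\ref{known} allows both $d$ and $e$ as the arithmetic degree of a dense orbit. The following result is unconditional.

\begin{thm}\label{example}
For the map \eqref{shift}, every algebraic point with Zariski dense forward orbit has arithmetic degree $d$.
\end{thm}

\begin{proof}
Let $K$ contain the coordinates of the point, the coefficients of $f$, and the $a_i$. By Theorem~\ref{main}, it suffices to show that conditions (1) and (2) of Definition~\ref{exc} are incompatible.

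Let $w$ be a valuation at infinity with $f^k_*w=e^kw$. The sequence $-w(z_n)/e^n$ is periodic, with maximum $M>0$. Put $y_n=z_{n+1}/z_n^e$ and $q(Y)=a\prod_i(Y-a_i)$. Dividing \eqref{rec} by $z_n^{de}$ gives
\begin{equation}\label{root}
 q(y_n)\in\frac{z_{n+2}-bz_{n-1}}{z_n^{de}}+\frac1{z_n}K\Bigl[y_n,\frac1{z_n}\Bigr].
\end{equation}
If the maximum is attained at $n$, then $w(y_n)\ge0$, and the right side has positive value because $e<d$. So the residue of $y_n$ is one of the $a_i$, and the maximum is also attained at $n+1$. By periodicity, $w(z_n)=-Me^n$ for all $n$, and every $y_n$ reduces to a root of $q$.

The functions $\xi=1/y$ and $\zeta=x/y^{de}$ have positive values. Let $\epsilon$ be the smaller of the two, and consider the rings
\[
 \mathcal B=K[\xi,\zeta,y_1^{\pm1},y_2^{\pm1},\dots],\qquad
 \mathcal A_l=K[\xi,\zeta]+\{g\in F:w(g)\ge l\epsilon\}.
\]
For $n\ge1$, $z_n$ is $\xi^{-e^{n-1}}$ times a monomial in $y_1,\dots,y_{n-1}$. So \eqref{root} shows that $q(y_n)\in\xi\mathcal B+\zeta\mathcal B$ for $n\ge1$.

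We claim that $\mathcal B\subset\mathcal A_l$ for all $l$. This is clear for $l=0$. If it holds for $l$, then $q(y_n)\in\mathcal A_{l+1}$. Since the roots of $q$ are simple and nonzero, $y_n$ and $y_n^{-1}$ are power series in $q(y_n)$ with coefficients in $K$. They therefore lie in $\mathcal A_{l+1}$, which proves the claim.

Now $x=\zeta\xi^{-de}$, $y=\xi^{-1}$ and $z=y_1\xi^{-e}$. So every polynomial $p$ of degree at most $N$ lies in $\xi^{-deN}\mathcal A_l$ for all $l$. Choose $l=O(N)$ with $l\epsilon>deN\,w(\xi)$. Then $O(N^2)$ linear conditions on $p$ ensure that $w(p)>0$. The space of such $p$ has dimension $\binom{N+3}3$. Hence, for finitely many valuations satisfying (1) and for large $N$, some nonzero polynomial has positive value at all of them. Thus (2) fails.
\end{proof}

\end{document}
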